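\documentclass[11pt]{report}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title{Degenerations of orthogonal groups: real linear sections, Gr\"obner bases and lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

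\noindent\emph{Abstract:}
We study the special orthogonal group as a subvariety of the space of matrices. We show that for every $n$ there is a real affine subspace of complementary dimension that meets $SO(n)$ in $\deg SO(n)$ distinct real points. This proves a conjecture of Brandt, Bruce, Brysiewicz, Krone and Robeva, and it holds for quadratic forms of every signature. The proof degenerates $SO(n)$ over the reals to a union of orbit closures of a triangular group. We also give an explicit Gr\"obner basis for the ideal of $SO(n)$, and use it to explain geometrically why $\deg SO(n)/2^{n-1}$ counts non-intersecting lattice paths.

\chapter{Introduction}

The \emph{degree} of an affine variety $V$ of dimension $N$ is the number of points in which it meets a general affine subspace of codimension $N$. In numerical algebraic geometry such a set of points is called a witness set. If $V$ and the subspace are real, typically only some of the points are real. We call $V$ \emph{fully real} if some real subspace meets it transversally in $\deg V$ real points.

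Transversal real points survive small deformations. One can therefore prove that $V$ is fully real by degenerating it to a simpler variety, provided that the limit is generically reduced and has the same degree.

\begin{example}\label{exp:SO3}
The group $SO(3)\subset\CC^{3\times3}$ has dimension $3$ and degree $8$. Substitute $t^{|i-j|}x_{ij}$ for $x_{ij}$ in its equations and let $t$ tend to zero. The limit consists of four disjoint quadrics, one through each diagonal matrix in $SO(3)$. The one through the identity is
\[
x_{11}=x_{22}=x_{33}=1,\qquad x_{12}+x_{21}=x_{23}+x_{32}=0,\qquad x_{13}+x_{31}=x_{12}x_{23}.
\]
The subspace $x_{13}=x_{31}=0$, $x_{12}+x_{23}=1$ meets each quadric in two real points. Accordingly, for small $t>0$ there are eight rotations with $x_{13}=x_{31}=0$ and $x_{12}+x_{23}=t$.
\end{example}

\section{Background and Motivation}

Throughout, $n\ge2$ and $N=\binom n2=\dim SO(n)$. Using Kazarnovskii's formula \cite{Kaz87}, Brandt, Bruce, Brysiewicz, Krone and Robeva showed in \cite{BBBKR} that
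\begin{equation}\label{eq:degree}
\deg SO(n)=2^{n-1}\det\left(\binom{2n-2i-2j}{n-2i}\right)_{1\le i,j\le\lfloor n/2\rfloor}.
\end{equation}
For $n=2,3,4,5$ this gives $2,8,40,384$. Brysiewicz and Gesmundo extended the formula to Stiefel manifolds in \cite{BG21}. We consider two problems raised in \cite{BBBKR}.

\subsection{Real linear sections}

Toric varieties of polytopes with a regular unimodular triangulation are fully real by Sturmfels \cite{Stu94}. Grassmannians are fully real by Sottile \cite{Sot99}, who treats other flag varieties in \cite{Sot00}. These proofs use a split real torus that acts on the variety and moves the solutions towards its boundary. The group $SO(n,\RR)$ is compact. It contains no split torus, and its projective closure has no real points at infinity.

The experiments in \cite{BBBKR} produced sections of $SO(3)$ with all points real, but none for $SO(4)$ or $SO(5)$. The authors nevertheless conjectured a positive answer to the following question. To our knowledge it has remained open for $n\ge4$.

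\begin{question}\label{Q:real}
Is $SO(n)$ fully real for every $n$?
\end{question}

\subsection{Lattice paths}

The determinant in \eqref{eq:degree} counts families of non-intersecting lattice paths. This is observed in \cite{BBBKR}, where a direct explanation is asked for. For determinantal varieties such explanations come from Gr\"obner bases, by work of Sturmfels \cite{Stu90} and Herzog and Trung \cite{HT92}. The coordinate ring of $O(n)$ has a basis of products of minors due to Cliff \cite{Cli08}, but we know of no description of an initial ideal for general $n$.

\begin{question}\label{Q:paths}
What is a Gr\"obner basis for the ideal of $SO(n)$? Is there a degeneration of $SO(n)$ whose components are indexed by the families of paths?
\end{question}

\section{Results}

Chapter~\ref{chap:general} contains the tools on initial ideals, triangular matrices and tableaux. We answer Question~\ref{Q:real} in Chapter~\ref{chap:real} and Question~\ref{Q:paths} in Chapter~\ref{chap:groebner}. These two chapters are independent, and neither uses \eqref{eq:degree}.

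\subsection{Real sections of orthogonal groups}

For a real invertible symmetric $n\times n$ matrix $Q$, let $SO(Q)=\{X\mid X^TQX=Q,\ \det X=1\}$.

\begin{theorem}\label{thm:real}
The variety $SO(Q)\subset\CC^{n\times n}$ is fully real. In particular, there are $N$ real affine linear equations in the matrix entries whose solutions in $SO(n,\CC)$ are $\deg SO(n)$ distinct real rotations.
\end{theorem}

The same holds for equations of higher degree, see Corollary~\ref{cor:poly}. The first step of the proof generalizes Example~\ref{exp:SO3}. Let $\Gamma=\{(U,U^{-1})\}$ be the graph of inversion on the group of upper unitriangular matrices.

\begin{theorem}\label{thm:contraction}
The weight $|i-j|$ on $x_{ij}$ degenerates $SO(n)$ to a disjoint union of $2^{n-1}$ copies of $\Gamma$. Moreover, $\deg SO(n)=2^{n-1}\deg\Gamma$.
\end{theorem}

The first statement is an instance of contraction to a horospherical subgroup \cite{Pop86}. Knutson and Zinn-Justin use a similar degeneration for square-zero matrices in \cite{KZJ07}. The main point is the second statement, which says that no component of the limit lies at infinity.

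We then degenerate $\Gamma$ to a generically reduced union of orbit closures in the space of pairs $(u,v)$ of strictly upper triangular matrices with $uv=vu=0$. Finally we show that one real subspace works for all these orbits at once (Proposition~\ref{prop:orbits}). A single dimension estimate (Proposition~\ref{prop:dim}) yields both the equality of degrees and the generic reducedness.

\subsection{Gr\"obner degenerations of orthogonal groups}

A \emph{chain} is a monomial $x_{i_1j_1}\cdots x_{i_aj_a}$ with $i_1<\dots<i_a$ and $j_1>\dots>j_a$.

\begin{theorem}\label{thm:GB}
Consider the graded reverse lexicographic order with $x_{11}>x_{12}>\dots>x_{nn}$.
\begin{enumerate}
\item[(i)] The initial ideal of $O(n)$ is generated by the products of two chains that have total degree $q+1$ and lie in the first $q$ rows or in the first $q$ columns, for $1\le q\le n$.
\item[(ii)] The initial ideal of $SO(n)$ is generated by these products and by the chains of degree $\lceil n/2\rceil$ in the first $2\lceil n/2\rceil-1$ rows.
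\end{enumerate}
\end{theorem}

The corresponding Gr\"obner bases are given in Lemma~\ref{lem:relations}. Let $Y_n$ be the variety of $n\times n$ matrices whose first $q$ rows, and whose first $q$ columns, have rank at most $q/2$ for every $q$.

\begin{theorem}\label{thm:paths}
There is a degree-preserving degeneration of $SO(n)$ to a scheme supported on $Y_n$ with multiplicity $2^{n-1}$. It degenerates further to a union of coordinate subspaces, each of multiplicity $2^{n-1}$. These are indexed by the families of disjoint lattice paths from $(2i,n)$ to $(n,2i)$, $1\le i\le\lfloor n/2\rfloor$.
\end{theorem}

\chapter{General Theory}\label{chap:general}

We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$. The submatrix of $M$ with rows $R$ and columns $A$ is $M_{R,A}$, and $M_I=M_{I,I}$.

\section{Initial ideals and real points}

Let $J\subset\RR[z_1,\dots,z_s]$ be an ideal and $V(J)\subset\CC^s$ the scheme it defines. For $w\in\mathbb Z^s$, let $\init_w(f)$ be the sum of the terms of $f$ of smallest weight, and let $\init_w(J)=\langle\init_w(f)\mid f\in J\rangle$. There is a flat family in $\CC^s\times\CC$, defined over $\RR$, with special fibre $V(\init_wJ)$. Its fibre over $t\neq0$ is $V(J)$ with the coordinates rescaled by $t^{-w_i}$ \cite[Theorem~15.17]{Eis95}. If all irreducible components of $V(J)$ have dimension $N$, the same is therefore true of $V(\init_wJ)$.

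The degree of such a scheme is the sum of the degrees of the projective closures of its components, counted with multiplicity. Passing to $\init_wJ$ preserves the Hilbert function, and hence dimension and degree, if $J$ is homogeneous or if $w=(-1,\dots,-1)$.

\begin{definition}
Let $V$ be of pure dimension $N$ and $L$ a real affine subspace of codimension $N$. A point of $V\cap L$ is \emph{regular} if $V$ is smooth and transversal to $L$ there. Let $r(V)$ be the largest number of regular real points of $V\cap L$, as $L$ varies.
\end{definition}

By B\'ezout's theorem $r(V)\le\deg V$, and if $V\cap L$ has $\deg V$ regular points then it has no other points \cite[Example~8.4.2]{Ful84}.

\begin{lemma}\label{lem:lift}
If $V(J)$ has pure dimension $N$, then $r(V(J))\ge r(V(\init_wJ))$.
\end{lemma}

\begin{proof}
Let $p$ be a regular real point of $V(\init_wJ)\cap L$. The family is flat and its special fibre is smooth at $p$, so the family is smooth at $p$. Its intersection with $L\times\CC$ is then \'etale over $\CC$ at $p$. By the implicit function theorem, $p$ moves to a regular real point of the fibre over every small real $t$. For $t\ne0$ this fibre differs from $V(J)$ by a real rescaling.
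\end{proof}

\section{Triangular differentials}\label{sec:diff}

Let $E$ be the space of pairs $(u,v)$ of strictly upper triangular complex $n\times n$ matrices. Take a vector space with basis $e_1,\dots,e_n,f_1,\dots,f_n$. We call the $e_k$ even and the $f_k$ odd, and we say that $e_k$ and $f_k$ have \emph{position} $k$. We identify $(u,v)$ with the operator $D$ given by
\[
Df_j=\sum_iu_{ij}e_i,\qquad De_j=\sum_iv_{ij}f_i .
\]
Let $B$ be the group of invertible upper triangular matrices. Then $G=B\times B$ acts on $E$ by conjugating $D$, that is, $(b,b')\cdot(u,v)=(bub'^{-1},b'vb^{-1})$. It preserves
\[
\cN=\{D\in E\mid D^2=0\}=\{(u,v)\in E\mid uv=vu=0\}.
\]
By an \emph{orbit} we always mean a $G$-orbit in $\cN$.

\begin{definition}
An element $D\in\cN$ is \emph{normal} if the basis is partitioned into \emph{blocks} of two kinds: singletons $\{p\}$ with $Dp=0$, and pairs $\{p,p'\}$ with $Dp=p'$ and $Dp'=0$. We call $p$ the source and $p'$ the target of the pair.
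\end{definition}

The following normal form is due to Barannikov \cite{Bar94} and Melnikov \cite{Mel00}. We recall the proof because we need it over $\RR$.

\begin{lemma}\label{lem:normal}
Every orbit contains a unique normal element, and every real point of the orbit is conjugate to it under $G(\RR)$.
\end{lemma}

\begin{proof}
Suppose $D$ is normal on the vectors of position less than $k$. Since $D^2=0$, the vector $Df_k$ is a combination of even targets and even singletons. We remove the targets by subtracting sources from $f_k$. If $Df_k$ is still non-zero, we replace the last singleton occurring in it by $Df_k$. We treat $e_k$ in the same way. These changes of basis lie in $G$, and they are real if $D$ is real.

For an interval $I$, the ranks of $u_I$ and $v_I$ are $G$-invariant. For a normal element they count the pairs of either type with both positions in $I$. These numbers determine the pairs.
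\end{proof}

In particular there are finitely many orbits. Rescaling the targets shows that each of them is a cone.

Fix a normal element $D_0$. Let $S\subset G$ be the torus that acts by a scalar $\chi_P$ on each block $P$. It fixes $D_0$. The weight spaces of $S$ in $E$ are the fixed space $E_0$ and, for blocks $P\ne P'$, the space $E_{PP'}$ of maps from the span of $P$ to the span of $P'$. The latter has weight $\chi_{P'}/\chi_P$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] The space $E_0$ is tangent to the orbit of $D_0$.
\item[(ii)] Every $\delta\in E_{PP'}$ satisfies $\delta^2=0$. It has at most one non-zero entry in $u$ and at most one in $v$.
\item[(iii)] The solutions $\delta\in E_{PP'}$ of $D_0\delta+\delta D_0=0$ form a space of dimension at most one, defined over $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $E_0$ is spanned by the maps sending a source to its target, and these arise from rescaling the targets. This proves (i). Statement (ii) holds because $P\neq P'$ and a block has at most one vector of each parity.

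For (iii), note that $\dim E_{PP'}\le1$ unless $P=\{p,p'\}$ and $P'=\{q,q'\}$ are pairs. If the sources $p,q$ have the same parity, then $\delta p=\alpha q'$ and $\delta p'=\beta q$, and the equation gives $\beta=0$. Otherwise $\delta p=\alpha q$ and $\delta p'=\beta q'$, and it gives $\alpha+\beta=0$.
\end{proof}

List the coordinates $u_{ij},v_{ij}$ of $E$ as $z_1,\dots,z_{2N}$, in order of weakly increasing $j-i$. The next lemma describes a hyperplane section of an orbit closure. Its proof uses torus-stable curves in a transversal slice, as is done for Schubert varieties in \cite{Car94}.

\begin{lemma}\label{lem:branches}
Let $\cO$ be an orbit of dimension $m+1$, and let $z$ be the first coordinate that does not vanish identically on $\cO$. The divisor of $z$ on $\overline\cO$ has the form $\sum\mu(\cO')\,\overline{\cO'}$, where the $\cO'$ are orbits of dimension $m$.

Near a real point of such an $\cO'$, the variety $\overline\cO$ is the union of $\mu(\cO')$ smooth analytic branches defined over $\RR$. Each branch contains $\cO'$, and $z$ vanishes on it to order one along $\cO'$. Away from $\cO'$ the branches are disjoint and lie in $\cO$.
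\end{lemma}

\begin{proof}
Say $z=u_{ij}$. The entry $(bub'^{-1})_{ij}$ is a non-zero multiple of $u_{ij}$ plus a combination of earlier coordinates. So $z$ is semi-invariant on $\overline\cO$ and has no zero on $\cO$. Its zero set is a union of orbits, which gives the first statement.

By Lemma~\ref{lem:normal} we may work at the normal element $D_0\in\cO'$. Choose an $S$-stable complement $\Sigma\subset E$ to the tangent space of $\cO'$. Choose a subspace $\mathfrak g'$ of the Lie algebra of $G$ that maps isomorphically onto this tangent space. Both can be taken to be defined over $\RR$. Then
\[
\mathfrak g'\times\Sigma\to E,\qquad(\xi,\delta)\mapsto\exp(\xi)\cdot(D_0+\delta)
\]
is a local analytic isomorphism at the origin, defined over $\RR$. It identifies $\overline\cO$ with $\mathfrak g'\times C$, where $C=\{\delta\in\Sigma\mid D_0+\delta\in\overline\cO\}$. Hence each irreducible component $C'$ of $C$ through $0$ is an $S$-stable curve.

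By Lemma~\ref{lem:weights}(i), the only fixed point of $S$ in $\Sigma$ is $0$. So $C'$ is the closure of a one-dimensional $S$-orbit $S\delta$, and the weights occurring in $\delta$ are proportional. Two weights $\chi_{P'}/\chi_P$ are proportional only if they are equal or opposite. Opposite weights cannot both occur, because $0\in\overline{S\delta}$. Thus $\delta$ lies in a single $E_{PP'}$ and $C'=\CC\delta$. From $(D_0+\delta)^2=0$ and Lemma~\ref{lem:weights}(ii),(iii) we see that the line $C'$ is defined over $\RR$.

The branch $\mathfrak g'\times C'$ has dimension $m+1$, so it meets $\cO$. As $C'\setminus\{0\}$ is one $S$-orbit, we get $D_0+(C'\setminus\{0\})\subset\cO$. So $z$ is a non-zero linear function on $C'$. By semi-invariance it vanishes to order one on the branch. Therefore $\mu(\cO')$, the sum of these orders, is the number of branches.
\end{proof}

The induction in the next proof is Sottile's \cite{Sot99,Sot00}, carried out on each branch.

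\begin{proposition}\label{prop:orbits}
For $0\le m\le 2N$ there is a real affine subspace $L_m\subset E$ of codimension $m$ that meets every $m$-dimensional orbit $\cO$ transversally in $\deg\overline\cO$ real points.
\end{proposition}

\begin{proof}
The only orbit of dimension zero is $\{0\}$, and we take $L_0=E$. Given $L_m$, put
\[
\ell_t=tz_1+t^2z_2+\dots+t^{2N}z_{2N}+t^{2N+1},\qquad L_{m+1}=L_m\cap\{\ell_t=0\}.
\]
Let $\cO$ and $z=z_s$ be as in Lemma~\ref{lem:branches}. On $\overline\cO$ we have $t^{-s}\ell_t=z+O(t)$.

Let $\cO'$ occur in the divisor of $z$, and let $p$ be one of the $\deg\overline{\cO'}$ real points of $\cO'\cap L_m$. Each branch of $\overline\cO$ at $p$ meets $L_m$ transversally in a smooth real curve with local coordinate $z$. For small $t>0$, the function $\ell_t$ has a simple real zero on this curve near $p$. This zero differs from $p$, because $\ell_t(p)$ is a non-zero polynomial in $t$. Hence it lies in $\cO$, and different branches give different points.

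The number of transversal real points of $\cO\cap L_{m+1}$ obtained in this way is
\[
\sum_{\cO'}\mu(\cO')\deg\overline{\cO'}=\deg\overline\cO,
\]
where the equality holds because $\overline\cO$ is a cone and $z$ is linear. There are finitely many orbits, so one $t$ works for all of them.
\end{proof}

\section{Tableaux and representations of $O(n)$}\label{sec:tableaux}

We recall two classical results for use in Chapter~\ref{chap:groebner}. For a partition $\lambda$, let $\lambda'_i$ be the length of its $i$th column. For a semistandard tableau $T$, let $T_{\le q}$ be the subtableau of entries at most $q$.

\begin{theorem*}(RSK correspondence \cite[\S4]{Ful97}, Greene \cite{Gre74})
Monomials of degree $d$ in the $x_{ij}$ correspond bijectively to pairs $(T,T')$ of semistandard tableaux of the same shape, with $d$ boxes and entries in $[n]$. Consider the divisors of a monomial that are products of at most $k$ chains in the first $q$ rows. Their largest degree is the number of boxes in the first $k$ columns of $T_{\le q}$. The same holds for the first $q$ columns of the matrix and $T'_{\le q}$.
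\end{theorem*}

\begin{theorem*}(\cite{Wey39}, \cite{Pro94})
The irreducible representations $V_\lambda$ of $O(n)$ are indexed by the partitions with $\lambda'_1+\lambda'_2\le n$, and $V_\lambda$ occurs in $(\CC^n)^{\otimes|\lambda|}$. Tensoring with $\det$ replaces $\lambda'_1$ by $n-\lambda'_1$. The restriction of $V_\lambda$ to $O(n-1)$ is the sum of the $V_\mu$ such that $\lambda/\mu$ is a horizontal strip and $\mu'_1+\mu'_2\le n-1$.

On $SO(n)$, the $V_\lambda$ with $\lambda_1'<n/2$ remain irreducible, and those with $\lambda'_1=n/2$ split into two irreducibles of equal dimension. All representations obtained in this way are pairwise non-isomorphic.
\end{theorem*}

Call $T$ \emph{orthogonal} if $T_{\le q}$ has at most $q$ boxes in its first two columns for all $q$. By the branching rule, the number of orthogonal tableaux of shape $\lambda$ with entries in $[n]$ is $\dim V_\lambda$.

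\chapter{Real sections of orthogonal groups}\label{chap:real}

\section{Preliminary notions}\label{sec:prelim}

We rename the entries of $X=(x_{ij})$ by
\[
d_i=x_{ii},\qquad u_{ij}=x_{ij},\qquad v_{ij}=x_{ji}\qquad(i<j),
\]
so that $\CC^{n\times n}=\CC^n\times E$. Put $\bu=\diag(d)+u$ and $\bv=\diag(d)+v$. Let $w$ be the weight vector with $w(x_{ij})=|i-j|$.

For $i\le j$, the terms of $\sum_kx_{ik}x_{jk}$ of smallest weight are those with $i\le k\le j$. Hence the initial forms of the entries of $XX^T-1$ and $X^TX-1$ are the entries of $\bu\bv-1$ and $\bv\bu-1$ on and above the diagonal.

The equation $\bu\bv=1$ says that $d_i^2=1$ and expresses $v$ in terms of $d$ and $u$. It therefore defines a smooth scheme with components
\[
\Gamma_\varepsilon=\{d=\varepsilon,\ \bv=\bu^{-1}\}\cong\CC^N,\qquad\varepsilon\in\{\pm1\}^n .
\]
Each $\Gamma_\varepsilon$ is obtained from $\Gamma$ by the sign change $(\bu,\bv)\mapsto(\diag(\varepsilon)\bu,\ \bv\diag(\varepsilon))$.

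We also use the weight vector $w'$ that is $-1$ on the $u_{ij}$ and $0$ on all other coordinates.

\section{A scheme of triangular differentials}

Both $\Gamma$ and the part at infinity of the limit of $SO(n)$ will degenerate into the following scheme.

\begin{definition}\label{def:M}
Let $\cM\subset E$ be the scheme defined by
\begin{enumerate}
\item[(a)] the entries of $uv$ and $vu$;
\item[(b)] the $\alpha$-minors of $u_I$, for every interval $I\subset[n]$ of even size $2\alpha$;
\item[(c)] the $\alpha$-minors of $v_I$, for every interval $I\subset[n]$ of odd size $2\alpha-1$.
\end{enumerate}
\end{definition}

The ideal of $\cM$ is $G$-stable, so its support is a union of orbits.

\begin{example}
For $n=4$ we get $u_{12}=u_{23}=u_{34}=0$ and
\[
v_{12}v_{23}=v_{23}v_{34}=v_{34}u_{13}=u_{13}u_{24}=u_{24}v_{12}=0 .
\]
So $\cM$ is a union of five linear spaces of dimension $6$. This matches $\deg SO(4)=2^3\cdot5$.
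\end{example}

\begin{proposition}\label{prop:dim}
Every orbit contained in $\cM$ has dimension at most $N$.
\end{proposition}

\begin{proof}
Let $D_0=(u,v)$ be the normal element of an orbit $\cO\subset\cM$. Call a non-empty interval $I$ \emph{closed} if the basis vectors with position in $I$ are paired among themselves. This means that $\rank u_I+\rank v_I=|I|$.

\smallskip
\emph{Step 1: no interval is closed.} This is clear for $|I|=1$. Removing the last element of $I$ lowers the rank of $u_I$ or $v_I$ by at most one, since their last rows are zero. If $|I|=2\alpha$, it follows that $\rank u_I\le\alpha-1$ and $\rank v_I\le\alpha$. If $|I|=2\alpha+1\geq3$, both ranks are at most $\alpha$.

\smallskip
\emph{Step 2: a bound for $\dim\cO$.} Let $V^k$ be the span of the basis vectors of position at most $k$. Let $D_0^k$ and $\cO^k$ be the restrictions of $D_0$ and $\cO$ to $V^k$. The normal element $D_0^k$ has equally many even and odd singletons, say $m_k$ of each, and $k-m_k$ pairs. We list the singletons of each parity by increasing position.

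If $D_0f_k\ne0$, it is an even singleton of $D_0^{k-1}$, and we let $a_k$ be its place in the list. Otherwise we put $a_k=0$. Define $b_k$ in the same way from $D_0e_k$.

Let $D=gD_0^kg^{-1}$ lie in the fibre of $\cO^k\to\cO^{k-1}$ over $D_0^{k-1}$. Then $g$ commutes with $D_0$ on $V^{k-1}$, and so
\[
Df_k\in\CC\,gD_0f_k+D_0V^{k-1}.
\]
The vector $gD_0f_k$ lies in the kernel of $D_0$, and $g$ is triangular. Hence $Df_k$ lies in the span of the even targets and the first $a_k$ even singletons of $D_0^{k-1}$. The same argument applies to $De_k$. Thus the fibre has dimension at most $(k-1-m_{k-1})+a_k+b_k$. Summing over $k$ gives
\begin{equation}\label{eq:dim}
\dim\cO-N\le\sum_{k=1}^n(a_k+b_k-m_{k-1}).
\end{equation}

The difference $m_k-m_{k-1}$ is $1$, $0$ or $-1$ according as none, one or both of $a_k,b_k$ are non-zero. We call $k$ a \emph{rise} in the first case and a \emph{fall} in the last. Let $\Delta_k$ be the sum of $m_{k-1}-c$ over the non-zero entries $c$ of $(a_k,b_k)$. Then
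\[
a_k+b_k-m_{k-1}=(m_{k-1}-m_k)\,m_{k-1}-\Delta_k .
\]
The first term on the right is $-(m-1)$ for a rise from $m-1$ to $m$, and $m$ for a fall from $m$ to $m-1$. Since $m_0=0$, we can match each fall from $m$ with the last earlier rise to $m$. Each matched couple contributes $1$, and unmatched rises contribute at most $0$. So \eqref{eq:dim} gives
\begin{equation}\label{eq:falls}
\dim\cO-N\le\#\{\text{falls}\}-\sum_k\Delta_k .
\end{equation}

\smallskip
\emph{Step 3: counting the falls.} Let $k$ be a fall from $m$, matched with the rise $k_0$. Suppose that all non-zero $a_l,b_l$ with $k_0<l\le k$ are at least $m$. Then the singletons of $D_0^{k_0-1}$, which occupy the first $m-1$ places of the two lists, are still singletons of $D_0^k$. As $m_k=m-1$, there are no others. So $[k_0,k]$ is closed, contrary to Step 1.

Hence there are $l$ with $k_0<l\le k$ and an entry $c$ of $(a_l,b_l)$ with $0<c<m\le m_{l-1}$. Assign to the fall $k$ the index $l$, the choice of entry, and the number $m$. These data determine $k$, which is the first index from $l$ on with $m_k=m-1$. For a given $l$ and entry $c$ there are $m_{l-1}-c$ possible values of $m$. So the number of falls is at most $\sum_l\Delta_l$, and \eqref{eq:falls} gives $\dim\cO\le N$.
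\end{proof}

For normal elements without singletons, the count in this proof is related to the inequality of Diaconis and Graham between the inversions and the total displacement of a permutation \cite{DG77}.

\begin{proposition}\label{prop:smooth}
The scheme $\cM$ is smooth along every $N$-dimensional orbit that it contains.
\end{proposition}

\begin{proof}
Let $\cO$ be such an orbit and $D_0$ its normal element. By Proposition~\ref{prop:dim}, $\cO$ is open in $\cM$. The Zariski tangent space of $\cM$ at $D_0$ is $S$-stable. It suffices to show that each weight vector $\delta$ in it is tangent to $\cO$.

For $\delta\in E_0$ this is Lemma~\ref{lem:weights}(i). Let $\delta\in E_{PP'}$. By Lemma~\ref{lem:weights}(ii), every equation in Definition~\ref{def:M} restricts to a polynomial of degree at most one on the line $D_0+\CC\delta$. This polynomial vanishes at $D_0$ together with its derivative. So the line lies in $\cM$, and near $D_0$ it lies in $\cO$.
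\end{proof}

\begin{proposition}\label{prop:Gamma}
Every union $W$ of some of the varieties $\Gamma_\varepsilon$ satisfies $r(W)=\deg W$.
\end{proposition}

\begin{proof}
We degenerate $W$ twice. First we use the weight that is $0$ on $d$ and $-1$ on $u$ and $v$, and then we use $w'$. The result $W^0$ is a disjoint union of schemes $\{\varepsilon\}\times\Gamma^0_\varepsilon$. Each $\Gamma_\varepsilon^0\subset E$ has pure dimension $N$ and the same degree as $\Gamma_\varepsilon$.

\smallskip
\emph{Claim:} $\Gamma^0_\varepsilon$ is a closed subscheme of $\cM$.
\smallskip

\emph{Proof of claim:} The entries of $uv$ and $vu$ are the quadratic parts of the entries of $\bu\bv-1$ and $\bv\bu-1$. For an interval $I$, the blocks $\bu_I$ and $\bv_I$ are inverse to each other on $\Gamma_\varepsilon$ and have determinant $\pm1$. For $R,A\subset I$ of equal size, Jacobi's identity gives
\[
\det\bu_{R,A}=\pm\det\bv_{I\setminus A,I\setminus R},\qquad
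\det\bv_{R,A}=\pm\det\bu_{I\setminus A,I\setminus R}.
\]
Let $|R|=|A|=\alpha$. If $|I|=2\alpha-1$, the part of degree $\alpha$ of the second equation is $\det v_{R,A}$. If $|I|=2\alpha$, the part of degree $\alpha$ of the first is $\det u_{R,A}\mp\det v_{I\setminus A,I\setminus R}$. Its $w'$-initial form is $\det u_{R,A}$, unless this minor is the zero polynomial. This proves the claim.

\smallskip
By Propositions~\ref{prop:dim} and \ref{prop:smooth}, every component of $\Gamma^0_\varepsilon$ is the closure of an $N$-dimensional orbit, and $\Gamma^0_\varepsilon$ is smooth along that orbit. So $\deg\Gamma_\varepsilon$ is the sum of the degrees of these orbit closures. By Proposition~\ref{prop:orbits}, the subspace $\CC^n\times L_N$ meets $W^0$ in $\deg W$ regular real points. Now apply Lemma~\ref{lem:lift} twice.
\end{proof}

\section{The limit at infinity}

To control the limit of $SO(n)$ at infinity we need more equations than the entries of $XX^T-1$. For $P,C\subset[n]$, let $s_\alpha(P,C)$ be the sum of the squares of the $\alpha$-minors of $X_{P,C}$. We denote complements in $[n]$ by $P^c$ and $C^c$.

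\begin{lemma}\label{lem:CS}
Let $|P|+|C|=n+\eta$ with $\eta\in\{0,1\}$. On $O(n)$ we have
\[
s_\alpha(P,C)=s_\alpha(P^c,C^c)+\eta\,s_{\alpha-1}(P^c,C^c).
\]
\end{lemma}

\begin{proof}
The matrix $Y=X_{P^c,C}$ has $\eta$ more columns than rows. Orthogonality gives
\[
X_{P,C}^TX_{P,C}=1-Y^TY,\qquad X_{P^c,C^c}X_{P^c,C^c}^T=1-YY^T .
\]
Hence $\det(1+\tau X_{P,C}^TX_{P,C})=(1+\tau)^\eta\det(1+\tau X_{P^c,C^c}X_{P^c,C^c}^T)$. Compare the coefficients of $\tau^\alpha$ using the Cauchy--Binet formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let $J$ be the ideal of $SO(n)$ and $W=V(\init_wJ)$. By \S\ref{sec:prelim}, $W$ is a closed subscheme of the smooth scheme $\bigsqcup\Gamma_\varepsilon$. It has pure dimension $N$, so it is a union of some $\Gamma_\varepsilon$. The initial form of $\det X-1$ is $d_1\cdots d_n-1$. Moreover, $W$ contains the diagonal matrices in $SO(n)$, since they are fixed by the rescaling. So $W$ is the union of the $\Gamma_\varepsilon$ with $\varepsilon_1\cdots\varepsilon_n=1$.

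Let $\hat J$ be the homogenization of $J$ with a variable $h$ of weight $0$, and let $Z\subset\mathbb P^{n^2}$ be defined by $\init_w\hat J$. Then $Z$ has dimension $N$ and degree $\deg SO(n)$, and $Z\cap\{h\ne0\}=W$. Let $Z^\infty$ be the reduced affine cone over $Z\cap\{h=0\}$. It suffices to show that $\dim Z^\infty\le N$, because then no $N$-dimensional component of $Z$ lies in $\{h=0\}$.

The equations $\bu\bv=\bv\bu=h^2$ hold on $Z$. So $d=0$ and $uv=vu=0$ on $Z^\infty$. In particular $Z^\infty\subset E$.

For $R\subset[n]$ let $\|R\|$ be the sum of its elements. A term of $\det X_{R,A}$ has weight at least $\|A\|-\|R\|$, and the terms of exactly this weight add up to $\det\bu_{R,A}$. Likewise, a term of $\det X_{A,R}$ has weight at least $\|A\|-\|R\|$, and the terms of this weight add up to $\det\bv_{R,A}$. Now let $I=[i,j]$, let $R,A\subset I$ have size $\alpha$, and put $\omega=\|A\|-\|R\|$.

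\smallskip
\emph{Case $|I|=2\alpha$.} Apply Lemma~\ref{lem:CS} to $P=[1,i-1]\cup R$ and $C=A\cup[j+1,n]$, with $\eta=0$. The set $R$ consists of the $\alpha$ largest elements of $P$, and $A$ of the $\alpha$ smallest elements of $C$. Thus $s_\alpha(P,C)$ equals $(\det\bu_{R,A})^2$ plus terms of weight greater than $2\omega$.

Similarly, $I\setminus R$ consists of the $\alpha$ smallest elements of $P^c$, and $I\setminus A$ of the $\alpha$ largest elements of $C^c$. As $\|I\setminus R\|-\|I\setminus A\|=\omega$, the sum $s_\alpha(P^c,C^c)$ equals $(\det\bv_{I\setminus A,I\setminus R})^2$ plus terms of weight greater than $2\omega$. Hence
\begin{equation}\label{eq:even}
(\det u_{R,A})^2=(\det v_{I\setminus A,I\setminus R})^2\quad\text{on }Z^\infty.
\end{equation}

\emph{Case $|I|=2\alpha-1$.} Take $P=A\cup[j+1,n]$ and $C=[1,i-1]\cup R$, so that $\eta=1$. Then
\[
s_\alpha(P,C)-s_\alpha(P^c,C^c)-h^2s_{\alpha-1}(P^c,C^c)\in\hat J .
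\]
The first summand equals $(\det\bv_{R,A})^2$ plus terms of weight greater than $2\omega$. We have $P^c=[1,i-1]\cup(I\setminus A)$ and $C^c=(I\setminus R)\cup[j+1,n]$. So the terms of the $(\alpha-1)$-minors of $X_{P^c,C^c}$ have weight at least $\omega$, and those of its $\alpha$-minors have weight at least $\omega+(j+1)-(i-1)$. Taking the part of weight $2\omega$ and setting $h=0$ gives
\begin{equation}\label{eq:odd}
\det v_{R,A}=0\quad\text{on }Z^\infty.
\end{equation}

Finally, degenerate the cone $Z^\infty$ with the weight $w'$. This preserves its dimension. The equations $uv=vu=0$ and \eqref{eq:odd} are $w'$-homogeneous, and \eqref{eq:even} turns into $(\det u_{R,A})^2=0$. So the limit is supported in $\cM$, and $\dim Z^\infty\le N$ by Proposition~\ref{prop:dim}.
\end{proof}

\section{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
After a real linear change of coordinates we may assume that $Q=\diag(q_1,\dots,q_n)$ with $q_i=\pm1$. Let $W$ be the degeneration of $SO(Q)$ with respect to $w$. Over $\CC$, the rescaling $x_{ij}\mapsto\sqrt{q_i}\,x_{ij}/\sqrt{q_j}$ identifies $SO(Q)$ with $SO(n)$ and commutes with taking initial ideals. So $\deg W=\deg SO(Q)$ by Theorem~\ref{thm:contraction}.

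The equation $XQ^{-1}X^T=Q^{-1}$ has initial form $\bu Q^{-1}\bv=Q^{-1}$. Replace $\bv$ by $Q^{-1}\bv Q$, which only changes the signs of some $v_{ij}$. Then $W$ becomes a closed subscheme of $\bigsqcup\Gamma_\varepsilon$ of pure dimension $N$, and hence a union of some $\Gamma_\varepsilon$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:Gamma},
\[
r(SO(Q))\ge r(W)=\deg W=\deg SO(Q).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:poly}
For all positive integers $k_1,\dots,k_N$ there are real polynomials of these degrees in the matrix entries whose common zeros on $SO(n)$ are $k_1\cdots k_N\deg SO(n)$ distinct real rotations. So the B\'ezout bound is attained over $\RR$.
\end{corollary}

\begin{proof}
Let $\ell_1=\dots=\ell_N=0$ be the equations from Theorem~\ref{thm:real}. Take the polynomials $\prod_{a=1}^{k_i}(\ell_i-at)$ with $t>0$ small. The system splits into $k_1\cdots k_N$ linear systems with disjoint solution sets. Each has $\deg SO(n)$ regular real solutions by the implicit function theorem.
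\end{proof}

\chapter{Gr\"obner degenerations of orthogonal groups}\label{chap:groebner}

\section{A Gr\"obner basis}

We count monomials with the RSK correspondence, following Sturmfels \cite{Stu90}. Greene's theorem was brought into this method by Bruns and Conca \cite{BC98}. The relations \eqref{eq:g} below are a determinantal form of the two-column relations of King and Welsh \cite{KW93}, which Cliff also uses in \cite{Cli08}.

We use the order of Theorem~\ref{thm:GB}. The leading monomial of a minor is its antidiagonal, which is a chain. Moving a variable down or to the right makes it smaller.

Let $R,S\subset[q]$ with $|R|+|S|=q+1$, and let $A,C\subset[n]$ with $|A|=|R|$ and $|C|=|S|$. Put
\[
R'=R\setminus S,\qquad S'=S\setminus R,\qquad F=[q]\setminus(R\cup S),
\]
so that $|R\cap S|=|F|+1$. Let $Y$ be obtained from $X$ by deleting the rows in $F$. Define
\begin{equation}\label{eq:g}
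g_{R,S,A,C}=\det\begin{pmatrix}(Y^TY-1)_{A,C}&(X_{R',A})^T\\ X_{S',C}&0\end{pmatrix}.
\end{equation}
On $SO(n)$ we also have Jacobi's relations
\begin{equation}\label{eq:jacobi}
\det X_{R,A}-(-1)^{\|R\|+\|A\|}\det X_{R^c,A^c},\qquad R\subset\bigl[2\lceil n/2\rceil-1\bigr],\quad |R|=|A|=\lceil n/2\rceil,
\end{equation}
where $\|R\|$ is the sum of the elements of $R$.

\begin{lemma}\label{lem:relations}
The polynomial \eqref{eq:g} vanishes on $O(n)$, and it has the same leading monomial as $\det X_{R,A}\det X_{S,C}$. The same holds with $X^T$ in place of $X$. The polynomial \eqref{eq:jacobi} has the same leading monomial as $\det X_{R,A}$.
\end{lemma}

\begin{proof}
On $O(n)$ we have $Y^TY-1=-X_{F,[n]}^TX_{F,[n]}$, which has rank at most $|F|$. The matrix in \eqref{eq:g} therefore has rank at most $|F|+|R'|+|S'|$. This is one less than its size.

The part of \eqref{eq:g} of degree $q+1$, the top degree, is the determinant of
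\[
\begin{pmatrix}(X_{F^c,A})^T&(X_{R',A})^T&0\\0&0&1\end{pmatrix}
\begin{pmatrix}X_{F^c,C}&0\\0&1\\X_{S',C}&0\end{pmatrix}.
\]
By the Cauchy--Binet formula it equals
\begin{equation}\label{eq:top}
\sum_K\pm\det X_{K\cup R',A}\,\det X_{K\cup S',C},
\end{equation}
where $K$ runs over the subsets of $(R\cap S)\cup[q+1,n]$ of size $|R\cap S|$. Passing from $K=R\cap S$ to any other $K$ moves variables of both antidiagonals down. So the leading monomial comes from $K=R\cap S$. For $X^T$ the variables move to the right instead.

In \eqref{eq:jacobi}, the second minor has smaller degree if $n$ is odd. If $n$ is even, each of its terms contains a variable from row $n$, and no term of the first minor does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
Let $\mathfrak m$ be the monomial ideal described in (i) or (ii). By Lemma~\ref{lem:relations} it is contained in the initial ideal. Let $H(d)$ be the dimension of the space of polynomial functions of degree at most $d$ on the group. The order refines the degree, so it suffices to show that at most $H(d)$ monomials of degree at most $d$ lie outside $\mathfrak m$. We use the results of \S\ref{sec:tableaux}.

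(i) A monomial lies outside $\mathfrak m$ if and only if both of its tableaux are orthogonal. The number in question is therefore $\sum_{|\lambda|\le d}(\dim V_\lambda)^2$. The matrix coefficients of these $V_\lambda$ are linearly independent and have degree at most $d$. So the sum is at most $H(d)$.

(ii) If $n=2m+1$, the additional condition is $\lambda_1'\le m$. These $V_\lambda$ remain irreducible and distinct on $SO(n)$, and we conclude as before.

If $n=2m$, the additional condition is that $T_{\le n-1}$ has at most $m-1$ rows. It always holds when $\lambda'_1<m$ and never when $\lambda'_1>m$. Let $\lambda'_1=m$. Then $V_\lambda\cong V_\lambda\otimes\det$, and tensoring with $\det$ exchanges the $O(n-1)$-constituents having $m-1$ rows with those having $m$ rows. So exactly half of the orthogonal tableaux $T$ satisfy the condition, and the shape $\lambda$ contributes $\frac12(\dim V_\lambda)^2$ monomials. This is the number of matrix coefficients of the two $SO(n)$-constituents of $V_\lambda$.
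\end{proof}

Thus the polynomials \eqref{eq:g} for $X$ and $X^T$ form a Gr\"obner basis for $O(n)$. Together with \eqref{eq:jacobi} they form one for $SO(n)$.

\section{Lattice paths}

Let $m=\lfloor n/2\rfloor$. A lattice path is a sequence of positions in the matrix in which each step goes one unit down or one unit to the left. The ideal of $Y_n$ is the determinantal ideal cogenerated by the minor with rows and columns $2,4,\dots,2m$. So the following result applies.

\begin{theorem*}(\cite{HT92})
The variety $Y_n$ is irreducible. For an order in which the leading term of each minor is its diagonal, the initial ideal of $Y_n$ is squarefree. Its components are the coordinate subspaces spanned by the families of disjoint lattice paths from $(2i,n)$ to $(n,2i)$, $1\le i\le m$.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $I_a(q)$ be the ideal of $a$-minors of the first $q$ rows of $X$, and $I'_a(q)$ that of the first $q$ columns. Put
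\[
J_0=\sum_{q=1}^n\ \sum_{a+b=q+1}\bigl(I_a(q)I_b(q)+I'_a(q)I'_b(q)\bigr)+I_{\lceil n/2\rceil}\bigl(2\lceil n/2\rceil-1\bigr).
\]
Its zero set is $Y_n$.

We degenerate $SO(n)$ in two steps, both of which preserve the degree. First we take the forms of top degree. Then we use the weight $\rho_i+j$ on $x_{ij}$, where $\rho_1<\dots<\rho_n$ and $\rho_n$ is very large. By \eqref{eq:top} and \eqref{eq:jacobi}, the resulting ideal contains $J_0$. It has the same Hilbert function as the monomial ideal of Theorem~\ref{thm:GB}(ii). The leading monomials of the generators of $J_0$ already generate that monomial ideal. So the resulting ideal equals $J_0$.

We compute the multiplicity of $J_0$ along $Y_n$. The ideal is stable under adding multiples of a row to later rows, and of a column to later columns. Consider the open set where the minors with rows and columns $\{2,4,\dots,2i\}$ are non-zero for all $i\leq m$. It meets $Y_n$. For $i=1,\dots,m$ in turn, use the entry $p_i\neq0$ at $(2i,2i)$ to clear the entries below it and to its right. This writes the open set as the product of an affine space of multipliers and the set of cleared matrices. The ideal $J_0$ is pulled back from the second factor, so we may assume that $X$ is cleared.

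For $q=2i$ the ideals $I_i(q)$ and $I'_i(q)$ are the unit ideal. So the generators of $J_0$ for this $q$ generate $I_{i+1}(q)+I'_{i+1}(q)$. They say that the Schur complement of the pivots $p_1,\dots,p_i$ vanishes in the first $2i$ rows and in the first $2i$ columns. Taken together for all $i$, they say that $X$ is block diagonal with blocks
\[
\begin{pmatrix}y_iz_i/p_i&y_i\\z_i&p_i\end{pmatrix},\qquad1\le i\le m,
\]
and, if $n$ is odd, one more diagonal entry $x$. Here $y_i,z_i,x$ are free coordinates.

For $q=2i-1$ with $i\le m$, the generators of $J_0$ now reduce to $y_i^2$ and $z_i^2$. For $q=n$ odd they reduce to $x^2$. The last summand of $J_0$ gives $y_m$ if $n$ is even and $x$ if $n$ is odd. The multiplicity is therefore $2^{2m-1}$ for $n=2m$ and $2^{2m}$ for $n=2m+1$. In both cases it is $2^{n-1}$.

So the cycle of $V(J_0)$ is $2^{n-1}[Y_n]$. The cycle of a flat limit depends only on the cycle of the general fibre \cite[\S11.1]{Ful84}. The second statement therefore follows from the theorem of Herzog and Trung.
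\end{proof}

There are $\binom{2n-2i-2j}{n-2i}$ lattice paths from $(2i,n)$ to $(n,2j)$. By the Lindstr\"om--Gessel--Viennot lemma, Theorem~\ref{thm:paths} gives a new proof of \eqref{eq:degree}. In it the determinant is the number of components of the limit, and $2^{n-1}$ is their common multiplicity.

\end{document}
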